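\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[A short proof of Kasuya's theorems]
{A short proof of Kasuya's theorems on the cohomology of solvmanifolds with local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected solvable Lie group with a lattice $\Gamma$.
Kasuya proved that invariant forms twisted by characters compute the de Rham
cohomology of $\Gamma\backslash G$ with local coefficients, and he proved a
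Dolbeault analogue for complex $G$. We obtain both theorems from one short
argument. Out of Lie derivatives we build a second order operator which is
null-homotopic by Cartan's formula and triangular by Lie's theorem. For generic
values of a parameter, its diagonal entries are invertible on the functions
orthogonal to finitely many characters. No fibration, spectral sequence or
induction on the group is used, and the theorems of Nomizu and Sakane come out
as special cases.
\end{abstract}

\maketitle

\section{Background and main results}

\subsection{Background}
Throughout, $G$ is a simply connected solvable Lie group, $\g$ is its real Lie
algebra, $N$ is its nilradical, $\Gamma$ is a lattice, and
$M=\Gamma\backslash G$. Representations are smooth, complex and finite
dimensional, and characters take values in $\C^{\ast}$.

A representation $\tau:G\to GL(V_{\tau})$ gives a flat bundle $E_{\tau}$ on $M$.
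Its sections are the maps $s:G\to V_{\tau}$ with $s(\gamma g)=\tau(\gamma)s(g)$
for $\gamma\in\Gamma$. When $G$ is a complex Lie group, $L_{\tau}$ denotes the
underlying holomorphic bundle. Sending $\omega\otimes v$ to the form
$\omega\otimes\tau(\cdot)v$ embeds the Lie algebra cochain complexes in the de
Rham and Dolbeault complexes:
\begin{equation}\label{inc}
\bigwedge\g_{\C}^{\ast}\otimes V_{\tau}\to A^{\ast}(M,E_{\tau}),\qquad
\bigwedge(\g^{0,1})^{\ast}\otimes V_{\tau}\to A^{0,\ast}(M,L_{\tau}).
\end{equation}
The classical result on these maps is the following.

\begin{theorem}[Nomizu \cite{Nom}, Sakane \cite{Sak}; see \cite{R,K} for coefficients]\label{nil}
Suppose that $G$ is nilpotent and $\tau$ is unipotent. Then the first map in
\eqref{inc} is a quasi-isomorphism. If $G$ is complex and $\tau$ is
anti-holomorphic, so is the second.
\end{theorem}

For solvable $G$, the first map is still a quasi-isomorphism when
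${\rm Ad}\oplus\tau$ is triangular with real diagonal (Hattori \cite{Hat}), or
when $\Gamma$ and $G$ have the same Zariski closure under ${\rm Ad}\oplus\tau$
(Mostow \cite{Mos}). In general neither map is a quasi-isomorphism. Kasuya
\cite{K} found that the missing classes are supplied by twisting with characters.

\subsection{Main results}
Our purpose is to give a simple proof of his two theorems.

\begin{theorem}[{\cite[Theorem 1.3]{K}}]\label{dR}
Let $\mathcal A$ be the group of characters of $G$ trivial on $N$, and let
$\mathcal A(\Gamma)$ be the set of isomorphism classes of the flat bundles
$E_{\alpha}$, $\alpha\in\mathcal A$. For every representation $\rho$ which is
unipotent on $N$, the inclusion
\[
\bigoplus_{\alpha\in\mathcal A}\bigwedge\g_{\C}^{\ast}\otimes V_{\alpha}\otimes V_{\rho}
\to\bigoplus_{E_{\alpha}\in\mathcal A(\Gamma)}A^{\ast}(M,E_{\alpha}\otimes E_{\rho})
\]
is a quasi-isomorphism.
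\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{K}}]\label{Dol}
Suppose that $G$ is complex. Let $\mathcal B$ be the group of holomorphic
characters trivial on $N$, and let $\mathcal B(\Gamma)$ be the set of isomorphism
classes of the holomorphic bundles $L_{\bar\alpha}$, $\alpha\in\mathcal B$. For
every holomorphic representation $\sigma$ which is unipotent on $N$, the inclusion
\[
\bigoplus_{\alpha\in\mathcal B}\bigwedge(\g^{0,1})^{\ast}\otimes V_{\bar\alpha}\otimes V_{\bar\sigma}
\to\bigoplus_{L_{\bar\alpha}\in\mathcal B(\Gamma)}A^{0,\ast}(M,L_{\bar\alpha}\otimes L_{\bar\sigma})
\]
is a quasi-isomorphism.
\end{theorem}

In \cite{K} the left side of the last map is identified, by complex conjugation,
with the sum of the cochain complexes of the complex Lie algebra of $G$ with
values in $V_{\alpha}\otimes V_{\sigma}$.

We treat the two cases together. Put
\begin{itemize}
\item[(R)] $\h=\g_{\C}$ and $\Omega^{\ast}=A^{\ast}(M,E_{\tau})$, or
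\item[(C)] $\h=\g^{0,1}$ and $\Omega^{\ast}=A^{0,\ast}(M,L_{\tau})$, if $G$ is complex.
\end{itemize}
In both cases $\h$ is an ideal of $\g_{\C}$ and $\h+\bar\h=\g_{\C}$. Thus
$K=\bigwedge\h^{\ast}\otimes V_{\tau}$ is a $\g_{\C}$-module. By Lie's theorem it
has a basis $e_{1},\dots,e_{m}$ in which $\g_{\C}$ acts by upper triangular
matrices. Call their diagonal entries $\lambda_{1},\dots,\lambda_{m}\in\g_{\C}^{\ast}$.
Let $\X$ be the group of characters of $G$ trivial on $\Gamma$, and put
\[
S=\{\chi\in\X \mid (\chi_{\ast}+\lambda_{j})\vert_{\h}=0\text{ for some }j\},
\]
where $\chi_{\ast}\in\g_{\C}^{\ast}$ is the differential of $\chi$. For
$\chi\in\X$ we have $E_{\chi\otimes\tau}=E_{\tau}$, so \eqref{inc} maps
$\bigwedge\h^{\ast}\otimes V_{\chi}\otimes V_{\tau}$ into $\Omega^{\ast}$.
We prove:

\begin{theorem}\label{main}
Let $\tau$ be any representation of $G$. In both cases {\rm(R)} and {\rm(C)} the
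set $S$ is finite, and whenever $S\subset\Sigma\subset\X$ the inclusion
\[
\bigoplus_{\chi\in\Sigma}\bigwedge\h^{\ast}\otimes V_{\chi}\otimes V_{\tau}\to\Omega^{\ast}
\]
is a quasi-isomorphism.
\end{theorem}

Theorems \ref{dR} and \ref{Dol} follow by sorting the characters according to
their line bundles. We also recover Kasuya's finite dimensional complexes.

\begin{corollary}[{\cite[Theorem 1.5, Corollary 1.6]{K}}]\label{fin}
In Theorem \ref{dR} (resp.\ Theorem \ref{Dol}), the $\alpha$-th summand on the
left has a quasi-isomorphic subcomplex $A_{\alpha}^{\ast}$, independent of
$\Gamma$, such that $\bigoplus_{\alpha}A_{\alpha}^{\ast}$ is finite dimensional.
The sum of those $A_{\alpha}^{\ast}$ for which $E_{\alpha}$ (resp.\ $L_{\bar\alpha}$)
is trivial computes $H^{\ast}(M,E_{\rho})$ (resp.\ $H^{0,\ast}(M,L_{\bar\sigma})$).
\end{corollary}

The idea is easiest to see in Nomizu's case. For a basis $X_{i}$ of $\g$, the sum
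$-\sum\Lie_{X_{i}}^{2}$ of squares of Lie derivatives is zero on cohomology. In a
suitable invariant frame it is triangular, with the scalar Laplacian
$-\sum X_{i}^{2}$ in every diagonal place. So it is bijective on the forms whose
coefficients have mean zero, and these forms carry no cohomology. For solvable
$G$ the diagonal entries acquire lower order terms. Each entry can be made
nonnegative by adding a combination of the $\Lie_{X_{i}}$, and a generic
combination then gives invertibility for all entries at once.

The proofs in \cite{K} fibre $M$ over a torus by Mostow's structure theorem. They
apply Theorem \ref{nil} to the fibre and vanishing theorems to the base, and then
compare spectral sequences, Hattori's in one case and Borel's in the other. A later
approach to the de Rham case \cite{Kc} allows arbitrary $\tau$. It uses algebraic
hulls, rational cohomology, and induction through Hochschild--Serre spectral
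sequences. The proof below replaces all of this by Lie's theorem, Cartan's formula
and textbook facts on scalar elliptic operators. Of the structure theory of
lattices it needs only the compactness of $M$.

The ingredients are classical. Proving vanishing with an invertible null-homotopic
operator is the Casimir argument of \cite{CE}; see also \cite{HS}. Splitting
$C^{\infty}(M)$ inside Lie algebra cohomology is the method of Matsushima's formula
\cite[Chapter VII]{BW}. Our genericity step is the linear case of the analytic
Fredholm theorem. Laplacians on forms were used to compare the cohomology of
nilmanifolds with invariant forms in \cite{Lott,RTW}. We have not found the operator
\eqref{P} used for this purpose in the literature. Hasegawa, Sillari and Tomassini
\cite{HST} recently extended Sakane's theorem to all left-invariant complex
structures on nilmanifolds by other means. We do not reprove that result, since
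we need $\g^{0,1}$ to be an ideal.

\section{Preliminaries: Lie derivatives and elliptic operators}

\subsection{Lie derivatives}
Elements of $\g_{\C}$ are left-invariant vector fields on $G$. They descend to $M$
and make $C^{\infty}(M)$ a $\g_{\C}$-module. For any $\g_{\C}$-module $F$, we regard
$F\otimes K$ as the cochain complex of $\h$ with values in $F\otimes V_{\tau}$, and
we write $\Lie_{X}$ for the action of $X\in\g_{\C}$ on this tensor product. Since
$\h$ is an ideal, Cartan's formulas hold (see \cite{HS}):
\begin{equation}\label{cartan}
d\Lie_{X}=\Lie_{X}d\quad(X\in\g_{\C}),\qquad
\Lie_{Z}=d\iota_{Z}+\iota_{Z}d\quad(Z\in\h).
\end{equation}
By the choice of the $e_{j}$,
\begin{equation}\label{tri}
\Lie_{X}(f\otimes e_{j})\in(X+\lambda_{j}(X))f\otimes e_{j}+\sum_{k<j}F\otimes e_{k}.
\end{equation}

Each element of $\Omega^{\ast}$ is uniquely $\tau\cdot\eta$, where $\eta$ is a
$\Gamma$-invariant $V_{\tau}$-valued form on $G$, of type $(0,\ast)$ in case (C).
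For $f:G\to V_{\tau}$ we have $X(\tau f)=\tau(Xf+\tau_{\ast}(X)f)$. Hence
$\tau\cdot\eta\mapsto\eta$ is an isomorphism of complexes
\begin{equation}\label{ident}
\Omega^{\ast}\cong C^{\infty}(M)\otimes K.
\end{equation}
It takes the image of $\bigwedge\h^{\ast}\otimes V_{\chi}\otimes V_{\tau}$ to
$\C\chi\otimes K$, where $\chi\in\X$ is viewed as a function on $M$.

\subsection{Elliptic operators}
The manifold $M$ is compact \cite[Theorem 3.1]{R} and has a finite measure
invariant under right translations. The formal adjoint of $X\in\g_{\C}$ in
$L^{2}(M)$ is therefore $-\bar X$. Let $H^{2}(M)$ be the Sobolev space of order two.
We use the following facts (see \cite[Chapter IV]{W} and \cite[Section VI.5]{RS}).
In the first two, $T$ is a second order elliptic operator on functions on $M$.
\begin{itemize}
\item[(a)] If $f\in H^{2}(M)$ and $Tf$ is smooth, then $f$ is smooth.
\item[(b)] If $T$ is formally self-adjoint, then $T(H^{2}(M))=(\ker T)^{\perp}$ in $L^{2}(M)$.
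\item[(c)] First order differential operators $H^{2}(M)\to L^{2}(M)$ are compact.
\item[(d)] If $R$ is a compact operator on a Hilbert space, then $1+zR$ is
invertible for all but countably many $z\in\C$.
\end{itemize}

\section{Proof of Theorem \ref{main}}

Every $\chi\in\X$ is bounded, hence unitary, so
$\chi_{\ast}(\bar Z)=-\overline{\chi_{\ast}(Z)}$. Thus $\chi$ is determined by
$\chi_{\ast}\vert_{\h}$, and $S$ is finite. Since cohomology commutes with directed
unions, we may assume that $\Sigma$ is finite.

Let $\langle\Sigma\rangle\subset C^{\infty}(M)$ be the span of $\Sigma$, and let $W$
be the space of smooth functions orthogonal to it. As $X^{\ast}=-\bar X$, the
decomposition $C^{\infty}(M)=\langle\Sigma\rangle\oplus W$ is one of
$\g_{\C}$-modules. By \eqref{ident}, we have to show that $W\otimes K$ is acyclic.

\subsection{A null-homotopic triangular operator}
Choose a basis $Z_{1},\dots,Z_{n}$ of $\h$, taken in $\g$ in case (R). Then
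$[Z_{i},\bar Z_{i}]=0$ in both cases, because $[\g^{0,1},\g^{1,0}]=0$ for a complex
Lie group. For $c\in\C^{n}$, define an operator on $W\otimes K$ by
\begin{equation}\label{P}
P(c)=\sum_{i=1}^{n}(c_{i}-\Lie_{\bar Z_{i}})\Lie_{Z_{i}}.
\end{equation}
By \eqref{cartan}, $P(c)=dh+hd$ with
$h=\sum_{i}(c_{i}-\Lie_{\bar Z_{i}})\iota_{Z_{i}}$. By \eqref{tri}, $P(c)$ is upper
triangular on $\bigoplus_{j}W\otimes e_{j}$, with diagonal entries
\[
T_{j}(c)=\sum_{i=1}^{n}\bigl(c_{i}-\bar Z_{i}-\lambda_{j}(\bar Z_{i})\bigr)
\bigl(Z_{i}+\lambda_{j}(Z_{i})\bigr).
\]

\subsection{The diagonal entries}
\begin{lemma}\label{diag}
For each $j$, the operator $T_{j}(c):W\to W$ is bijective for all $c$ in a dense
open subset of $\C^{n}$.
\end{lemma}

\begin{proof}
Put $D_{i}=Z_{i}+\lambda_{j}(Z_{i})$ and
$a_{i}=\lambda_{j}(\bar Z_{i})+\overline{\lambda_{j}(Z_{i})}$. Since
$D_{i}^{\ast}=-\bar Z_{i}+\overline{\lambda_{j}(Z_{i})}$, we have
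\[
T_{j}(c)=\Delta+\sum_{i}(c_{i}-a_{i})D_{i},\qquad\Delta=\sum_{i}D_{i}^{\ast}D_{i}.
\]
These operators are elliptic. Indeed, their principal symbol at a real covector
$\xi$ is $\sum_{i}\vert\xi(Z_{i})\vert^{2}$, and the $Z_{i},\bar Z_{i}$ span $\g_{\C}$.

We claim that $\ker\Delta\subset\langle\Sigma\rangle$. Let $\Delta f=0$ with $f\ne0$.
Then $f$ is smooth and $D_{i}f=0$ for all $i$. As $D_{i}$ commutes with
$D_{i}^{\ast}$, also $\Vert D_{i}^{\ast}f\Vert=\Vert D_{i}f\Vert=0$. So $f$ is an
eigenfunction of all $Z_{i}$ and $\bar Z_{i}$, hence of every element of $\g$, and
hence of every right translation, $G$ being connected. That is,
$f(xg)=\chi(g)f(x)$ for a character $\chi$. Thus $f=f(1)\chi$ and $\chi\in\X$.
The equations $D_{i}\chi=0$ say that $\chi\in S$, which proves the claim.

Let $W^{0}\subset L^{2}(M)$ be the orthogonal complement of $\Sigma$, and put
$W^{2}=W^{0}\cap H^{2}(M)$. The operator $\Delta$ preserves $\langle\Sigma\rangle$
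and maps $W^{2}$ to $W^{0}$. By the claim and (b), $\Delta:W^{2}\to W^{0}$ is an
isomorphism.

Let $U$ be the set of $c$ for which $T_{j}(c):W^{2}\to W^{0}$ is an isomorphism.
It is open, since invertibility is an open condition. For any $c\in\C^{n}$ and
$z\in\C$,
\[
T_{j}\bigl(a+z(c-a)\bigr)\Delta^{-1}=1+zR,\qquad
R=\sum_{i}(c_{i}-a_{i})D_{i}\Delta^{-1},
\]
and $R$ is compact on $W^{0}$ by (c). By (d), $a+z(c-a)\in U$ for some $z$
arbitrarily close to $1$. So $U$ is dense. For $c\in U$, the operator $T_{j}(c)$ is
bijective on $W$ by (a).
\end{proof}

\subsection{End of the proof}
Finitely many dense open sets have a common point, so we can choose $c$ such that
$T_{1}(c),\dots,T_{m}(c)$ are all bijective on $W$. The triangular operator $P(c)$ is
then an automorphism of the complex $W\otimes K$. It is also null-homotopic. Hence
$W\otimes K$ is acyclic, and Theorem \ref{main} is proved. \qed

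\begin{remark}
Theorem \ref{nil} is the case in which all $\lambda_{j}$ vanish, so that
$S=\{1\}$. Under Hattori's hypothesis, each $\chi\in S$ is both positive and unitary.
Under Mostow's, each $\chi\in S$ is a regular function on the Zariski closure of
$({\rm Ad}\oplus\tau)(G)$ which equals $1$ on the image of $\Gamma$. In either case
$S\subset\{1\}$, and we obtain their theorems by taking $\Sigma=\{1\}$.
\end{remark}

\section{Proof of Theorems \ref{dR} and \ref{Dol}}

Let $\X_{N}$ be the set of $\chi\in\X$ which are trivial on $N$.

\begin{lemma}\label{unip}
If $\tau$ is unipotent on $N$, then Theorem \ref{main} applies to $\Sigma=\X_{N}$.
\end{lemma}

\begin{proof}
Let $\n$ be the Lie algebra of $N$. For $X\in\n$, both ${\rm ad}_{X}$ and
$\tau_{\ast}(X)$ are nilpotent, so all $\lambda_{j}$ vanish on $\n_{\C}$. If
$\chi\in S$, then $\chi_{\ast}$ vanishes on $\h\cap\n_{\C}$ and, by unitarity, on its
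conjugate. These two spaces span $\n_{\C}$, since in case (C) the nilradical is a
complex subgroup. Thus $S\subset\X_{N}$.
\end{proof}

\subsection{The de Rham case}
\begin{proof}[Proof of Theorem \ref{dR}]
Fix $\alpha\in\mathcal A$ and put $\tau=\alpha\otimes\rho$. Flat line bundles are
classified by their monodromy. So the $\beta\in\mathcal A$ with
$E_{\beta}\cong E_{\alpha}$ are the characters $\chi\alpha$ with $\chi\in\X_{N}$.
The component of the inclusion with target $A^{\ast}(M,E_{\alpha}\otimes E_{\rho})$ is
therefore the map of Theorem \ref{main} for $\Sigma=\X_{N}$. Apply Lemma \ref{unip}
and sum over $\mathcal A(\Gamma)$.
\end{proof}

\subsection{The Dolbeault case}
\begin{proof}[Proof of Theorem \ref{Dol}]
Fix $\alpha\in\mathcal B$ and put $\tau=\bar\alpha\otimes\bar\sigma$. Let
$\beta=\delta\alpha$ with $\delta\in\mathcal B$. An isomorphism
$L_{\bar\beta}\to L_{\bar\alpha}$ is multiplication by a nowhere vanishing holomorphic
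function $u$ on $G$ with $u(\gamma g)=\bar\delta(\gamma)^{-1}u(g)$. For such $u$, the
function $\vert u\delta\vert$ descends to the compact manifold $M$, so $u\delta$ is
constant by the maximum principle. Hence $L_{\bar\beta}\cong L_{\bar\alpha}$ exactly
when $\chi=\bar\delta/\delta$ is trivial on $\Gamma$. In that case the isomorphism is
multiplication by $\delta^{-1}$, up to a constant. Since
$\delta^{-1}\bar\beta\otimes\bar\sigma=\chi\otimes\tau$, it carries the image of the
$\beta$-th summand onto the image of
$\bigwedge\h^{\ast}\otimes V_{\chi}\otimes V_{\tau}$.

The group $G/N$ is a complex vector space. So $\delta=e^{\ell}$ for a unique complex
linear form $\ell$ on it, and $\bar\delta/\delta=e^{-2\sqrt{-1}\,{\rm Im}\,\ell}$.
Every real linear form is ${\rm Im}\,\ell$ for exactly one $\ell$. Therefore
$\beta\mapsto\chi$ is a bijection from
$\{\beta\in\mathcal B\mid L_{\bar\beta}\cong L_{\bar\alpha}\}$ onto $\X_{N}$. Apply
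Lemma \ref{unip} and sum over $\mathcal B(\Gamma)$.
\end{proof}

\section{Construction of the finite cochain complexes}

\begin{proof}[Proof of Corollary \ref{fin}]
Take $\tau=\rho$ (resp.\ $\bar\sigma$), and let $\mu_{\alpha}$ be the differential of
$\alpha$ (resp.\ $\bar\alpha$). For $Z\in\h$, the operator $\Lie_{Z}$ on the
$\alpha$-th summand is triangular with diagonal entries
$(\mu_{\alpha}+\lambda_{j})(Z)$. Choose $Z$ outside the kernels of those forms
$(\mu_{\alpha}+\lambda_{j})\vert_{\h}$ which are not zero, and let $A_{\alpha}^{\ast}$
be the generalized kernel of $\Lie_{Z}$. The sum of the other generalized eigenspaces
is a complementary subcomplex. On it $\Lie_{Z}$ is bijective and, by \eqref{cartan},
zero in cohomology, so this complement is acyclic.

The dimension of $A_{\alpha}^{\ast}$ is the number of $j$ with
$(\mu_{\alpha}+\lambda_{j})\vert_{\h}=0$. Since $\mu_{\alpha}\vert_{\h}$ determines
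$\alpha$, these dimensions add up to at most $m$. No lattice has been used so far.
The last assertion is the component of Theorem \ref{dR} (resp.\ Theorem \ref{Dol})
belonging to the trivial line bundle.
\end{proof}

\begin{remark}
Let $\mathfrak c$ be a nilpotent subalgebra with $\mathfrak c+\n=\g$, complex in case
(C). The forms $\mu_{\alpha}+\lambda_{j}$ vanish on $\n$, so $Z$ can be chosen in
$\mathfrak c_{\C}\cap\h$. Then $A_{\alpha}^{\ast}$ is the generalized zero weight space
of $\mathfrak c$, and we get the explicit complexes of \cite[Sections 5 and 6]{K}. In
case (C) the other bidegrees are given by
$H^{p,q}(M,L_{\tau})\cong\bigwedge^{p}(\g^{1,0})^{\ast}\otimes H^{0,q}(M,L_{\tau})$,
because the holomorphic cotangent bundle is trivial.
\end{remark}

\section{Example}
We check Theorem \ref{main} against \cite[Section 7]{K}. Let $G=\C\ltimes\C^{2}$, with
coordinates $(z,w_{1},w_{2})$, where $z$ acts by ${\rm diag}(e^{z},e^{-z})$. Consider
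case (C) with $\tau$ trivial. The forms $x_{1}=d\bar z$,
$x_{2}=e^{-\bar z}d\bar w_{1}$, $x_{3}=e^{\bar z}d\bar w_{2}$ are a basis of
$\h^{\ast}$, and the $\lambda_{j}\vert_{\h}$ are $0$ and $\pm x_{1}$. Put
$\chi=e^{\bar z-z}$. Then $S=\{1,\chi,\chi^{-1}\}$ if ${\rm Im}\,z\in\pi\Z$ on
$\Gamma$, and $S=\{1\}$ otherwise. We have
\[
\bar\partial\chi^{k}=k\chi^{k}x_{1},\quad
\bar\partial(\chi^{k}x_{2})=(k-1)\chi^{k}x_{1}\wedge x_{2},\quad
\bar\partial(\chi^{k}x_{3})=(k+1)\chi^{k}x_{1}\wedge x_{3}.
\]
So $H^{0,1}(M)$ has the basis $x_{1},\chi x_{2},\chi^{-1}x_{3}$ in the first case and
the basis $x_{1}$ in the second, in agreement with \cite{K}.

\begin{thebibliography}{99}

\bibitem{BW} A. Borel, N. Wallach, Continuous cohomology, discrete subgroups, and
representations of reductive groups, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{CE} C. Chevalley, S. Eilenberg, Cohomology theory of Lie groups and Lie
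algebras. Trans. Amer. Math. Soc. {\bf 63} (1948), 85--124.

\bibitem{HST} K. Hasegawa, L. Sillari, A. Tomassini, Invariant forms compute the
Dolbeault cohomology of complex nilmanifolds. arXiv:2607.26786 (2026).

\bibitem{Hat} A. Hattori, Spectral sequence in the de Rham cohomology of fibre bundles.
J. Fac. Sci. Univ. Tokyo Sect. I {\bf 8} (1960), 289--331.

\bibitem{HS} G. Hochschild, J.-P. Serre, Cohomology of Lie algebras. Ann. of Math. (2)
{\bf 57} (1953), 591--603.

\bibitem{K} H. Kasuya, de Rham and Dolbeault cohomology of solvmanifolds with local
systems. Math. Res. Lett. {\bf 21} (2014). Numbering refers to arXiv:1207.3988.

\bibitem{Kc} H. Kasuya, Central theorems for cohomologies of certain solvable groups.
Trans. Amer. Math. Soc. {\bf 369} (2017). arXiv:1311.1310.

\bibitem{Lott} J. Lott, Collapsing and the differential form Laplacian: the case of a
smooth limit space. Duke Math. J. {\bf 114} (2002), 267--306.

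\bibitem{Mos} G. D. Mostow, Cohomology of topological groups and solvmanifolds.
Ann. of Math. (2) {\bf 73} (1961), 20--48.

\bibitem{Nom} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent
Lie groups. Ann. of Math. (2) {\bf 59} (1954), 531--538.

\bibitem{R} M. S. Raghunathan, Discrete subgroups of Lie groups, Springer, 1972.

\bibitem{RS} M. Reed, B. Simon, Methods of modern mathematical physics I: Functional
analysis, revised ed., Academic Press, 1980.

\bibitem{RTW} S. Rollenske, A. Tomassini, X. Wang, Vertical-horizontal decomposition of
Laplacians and cohomologies of manifolds with trivial tangent bundles.
Ann. Mat. Pura Appl. (4) {\bf 199} (2020).

\bibitem{Sak} Y. Sakane, On compact complex parallelisable solvmanifolds.
Osaka J. Math. {\bf 13} (1976), 187--212.

\bibitem{W} R. O. Wells, Differential analysis on complex manifolds, 3rd ed.,
Springer, 2008.

\end{thebibliography}
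\end{document}
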